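\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{main}{Theorem}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ban}{{\mathcal{B}}}
\newcommand{\Bun}{{\mathcal{E}}}

\title{An exponential Zimmer bound for symplectomorphisms of projective spaces}
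\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every action of $\Sl(n,\Z)$ by symplectomorphisms of the complex projective space $\CP^N$ is trivial when $N+1<2^{n/2-2}$. There is a non-trivial action for $N=2^n-3$, so the smallest projective space on which this group acts symplectically has a dimension exponential in $n$. The bounds provided by the Zimmer program are linear in $n$. The proof combines Smith theory on the Hopf bundle with a mod 2 fixed point formula for the holomorphic lines through two points.
\end{abstract}

Consider the projective space $\CP^N$, $N\geqslant 1$, with its Fubini-Study form, and the group $\Symp(\CP^N)$ of its smooth symplectomorphisms. The group $\Sl(n,\Z)$ acts on $\CP^{n-1}$ by projective transformations, but this action does not preserve the symplectic form. How large must $N$ be for a symplectic action to exist?

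This question belongs to the symplectic part of the Zimmer program. One expects that $\Sl(n,\Z)$, $n\geqslant 3$, has no infinite Hamiltonian action on any closed symplectic manifold. Polterovich \cite{Po} proved this for the manifolds with $\pi_2=0$, and the two-sphere was treated by Franks and Handel \cite{FH}. For the projective spaces of higher dimension, the available results come from the theory of volume preserving actions. By Brown, Fisher and Hurtado \cite{BFH}, such an action is finite on a closed manifold of dimension less than $n$; see also the recent work of Lee and Miller \cite{LM}. A bound valid for all the symplectic actions cannot be better than linear, because $\Sl(n,\Z)$ acts faithfully and symplectically on a torus of dimension $2n$. We show that for the projective spaces the correct order of magnitude is exponential.

\begin{main} \label{main}
If $N+1<2^{n/2-2}$, then every group morphism from $\Sl(n,\Z)$ to $\Symp(\CP^N)$ is trivial.
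\end{main}

Let us comment on the statement.
\begin{itemize}
\item The quotient $\Sl(n,\F_2)$ acts unitarily on the functions of $\F_2^n\setminus\{0\}$ with zero sum, hence on $\CP^{2^n-3}$. So for $n \geqslant 3$ the least $N$ for which there is a non-trivial action lies between $2^{n/2-2}-1$ and $2^n-3$.
\item The same conclusion follows for $\Sp(2n,\Z)$ and for the elementary group $E_n(R)$ of any unital ring, cf. corollary \ref{cor:other}.
\item We do not prove the expected finiteness of the actions for every $N$. The argument also needs the torsion of $\Sl(n,\Z)$, and does not apply to its torsion-free subgroups of finite index.
\end{itemize}

The symplectic input is a restriction on the fixed sets of involutions, which holds in every dimension. Let $H\simeq(\Z/2)^r$ act by symplectomorphisms on $\CP^N$ and let $F$ be a component of its fixed set. The normal bundle of $F$ is the direct sum of the weight bundles $\nu_\chi$, where $\chi$ runs over the non-trivial characters of $H$. Each $\nu_\chi$ is a symplectic vector bundle.

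\begin{main} \label{main:weight}
Assume that $F$ is not a point. If $\nu_\chi$ has a Lagrangian subbundle which admits a complex structure, then $\nu_\chi=0$.
\end{main}

To deduce theorem \ref{main}, we cut $\CP^N$ repeatedly by the fixed sets of diagonal matrices. Each cut uses one coordinate and divides the dimension by two. We reach in this way a fixed component $F$ on which a large block $\Sl(k,\Z)$ acts trivially. Its tangent representation extends to $\Sl(k,\R)$, and the directions expanded by a diagonal subgroup form a Lagrangian subbundle of the kind excluded by theorem \ref{main:weight}.

Smith theory has been applied to the finite subgroups of $\Sl(n,\Z)$ by Parwani \cite{Pa}, Bridson and Vogtmann \cite{BV} and Ye \cite{Ye}, who obtained linear bounds for actions by homeomorphisms. Lifts of finite groups of symplectomorphisms to line bundles are used by Mundet i Riera in \cite{Mu}. Our fixed point formula is a mod 2 analogue of the virtual localization of Graber and Pandharipande \cite{GP}. The idea that a Lagrangian structure on the normal bundle trivializes the normal contribution is found in the work of Seidel and Smith on Floer cohomology \cite{SS}. Obstructions to Hamiltonian actions of other groups, certain central extensions of $p$-adic lattices, were obtained from quantization by Charles and Polterovich \cite{CP}.

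Section \ref{sec:smith} contains the facts we need from Smith theory. Theorem \ref{main:weight} is proved in section \ref{sec:lines}. In section \ref{sec:rep} we describe the linear representations of small dimension, and in section \ref{sec:actions} we prove theorem \ref{main}.

\section{Fixed sets of involutions} \label{sec:smith}

\subsection{Lifts to the Hopf bundle} \label{sec:lifts}

Write $M=\CP^N$ and normalize its symplectic form $\om$ so that a line has area 1. Let $P=S^{2N+1}\to M$ be the Hopf circle bundle, with its standard connection. The curvature is a multiple of $\om$ and $M$ is simply connected. So any symplectomorphism $\phi$ is covered by an automorphism $\tilde\phi$ of $P$ preserving the connection. We call $\tilde\phi$ a lift of $\phi$. It is unique up to a constant in $S^1$.

If $\phi$ and $\psi$ commute, the commutator of their lifts is a constant
$$c(\phi,\psi)\in S^1,$$
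which does not depend on the choice of the lifts. It is invariant under simultaneous conjugation, and $c(\phi,\cdot)$ is a character of the centralizer of $\phi$. In particular, $c(\phi,\psi)=1$ when $\psi$ lies in the commutator subgroup of this centralizer.

Let $F$ be a connected submanifold of $M$ and denote by $P_F$ its preimage in $P$. Suppose that $\phi$ preserves $F$ and that $\phi^2=\id$ on $F$. Then $\tilde\phi^2$ is constant on $P_F$, so we can choose the lift in such a way that $\tilde\phi^2=\id$ on $P_F$.

\subsection{Spherical submanifolds}

A closed connected symplectic submanifold $F$ of $M$ will be called \emph{spherical} if $P_F$ has the mod 2 homology of a sphere. For example $M$ and its points are spherical. Define the rank of $F$ by
$$\rk F=1+\tfrac12\dim F,\qquad \rk\emptyset=0 .$$

Let $\phi_1,\ldots,\phi_r$ be symplectomorphisms of $M$ preserving a spherical submanifold $F$. Suppose we are given commuting lifts whose squares are the identity on $P_F$. For $\ep\in\{\pm1\}^r$, let $F^\ep$ be the set of $x\in F$ such that each $\tilde\phi_i$ preserves the fiber $P_x$ and acts on it by $\ep_i$.

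\begin{prop} \label{prop:smith}
The non-empty sets $F^\ep$ are spherical. They are the components of the common fixed set of the $\phi_i$ in $F$, and
$$\sum_\ep \rk F^\ep=\rk F .$$
\end{prop}

\begin{proof}
Assume first that $r=1$. The fixed set of $\phi=\phi_1$ in $F$ is the disjoint union of the closed sets $F^+$ and $F^-$. Its components are symplectic, because the fixed space of a linear symplectic involution is symplectic. The preimage of $F^\pm$ is the fixed set of $\pm\tilde\phi$ in $P_F$. By Smith's theorem it is empty or a mod 2 homology sphere. Being a union of circles, it is connected when it is not empty.

Recall Borel's formula \cite[chapter XIII]{Bo}: if $B\simeq(\Z/2)^2$ acts on a closed manifold $X$ which is a mod 2 homology sphere, then
$$\dim X-\dim X^B=\sum_{B'}\bigl(\dim X^{B'}-\dim X^B\bigr),$$
where $B'$ runs over the three subgroups of order two and $\dim\emptyset=-1$. Apply it to the action of $-1$ and $\tilde\phi$ on $P_F$. Since $-1$ has no fixed point, we get $\rk F=\rk F^++\rk F^-$.

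The general case follows by induction on $r$. Indeed, the lifts commute, so $\phi_2,\ldots,\phi_r$ preserve $F^+$ and $F^-$.
\end{proof}

We will often use the following consequence: if $r=1$ and $F^-$ is empty, then $F^+=F$, so $\phi$ is the identity on $F$.

\section{Lines through two fixed points} \label{sec:lines}

In this section we prove theorem \ref{main:weight}. Choose two distinct points $p,q$ of $F$ and an $H$-invariant almost complex structure $J$ compatible with $\om$. Cohomology is taken with coefficients in $\F_2$. For the standard properties of $J$-holomorphic spheres, we refer to \cite{MS}.

\subsection{A Fredholm section}

Let $\tilde\Ban$ be the Banach manifold of the $W^{1,4}$ maps $u:\C\cup\{\infty\}\to M$ which represent the class of a line and satisfy
$$u(0)=p,\qquad u(\infty)=q .$$
The reparametrization $z\mapsto-z$ acts freely on $\tilde\Ban$, since the class of a line is not divisible by two. Let $\Ban$ be the quotient and let $\tau\in H^1(\Ban)$ be the class of this double cover. Let $\Bun\to\Ban$ be the bundle whose fiber at $u$ is $L^4(\Lambda^{0,1}\otimes u^*TM)\oplus\R$. Consider its section
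$$S(u)=\Bigl(\bar\partial_Ju,\ \int_{|z|\leqslant1}u^*\om-\tfrac12\Bigr).$$
It is a smooth Fredholm section of index $2N+2(N+1)-4N-1=1$.

The zero set $Z$ of $S$ is compact. Indeed, no sphere has a positive area less than 1, so there is no bubbling. By Gromov compactness, a sequence of zeros has a subsequence which converges after reparametrization. The two marked points remain distinct in the limit because $p\neq q$, so the reparametrizations can be taken of the form $z\mapsto\lambda z$. For a non-constant holomorphic sphere, the area of $\{|z|\leqslant t\}$ is strictly increasing in $t$. The second equation then keeps $|\lambda|$ away from $0$ and $\infty$. The same argument gives compactness along any path of compatible almost complex structures.

A small transverse perturbation of $S$ has, near $Z$, a closed one-dimensional manifold of zeros. The integral of $\tau$ over this manifold is an element $m$ of $\F_2$. By the usual cobordism argument, it depends neither on the perturbation nor on the compatible almost complex structure.

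\begin{lem} \label{lem:count}
One has $m=1$.
\end{lem}

\begin{proof}
We compute with the standard complex structure. There is a single line through $p$ and $q$. Its normalized parametrizations form a circle in $\tilde\Ban$, on which $z\mapsto-z$ acts by a half turn. So $Z$ is a circle and $\tau$ is non-zero on it.

This circle is cut out transversally. Indeed $u^*TM$, twisted by the vanishing conditions at $0$ and $\infty$, is $\mathcal O\oplus\mathcal O(-1)^{N-1}$. So the linearization of $\bar\partial_J$ is onto. Its kernel consists of the infinitesimal reparametrizations, and the second component of $S$ has a non-zero derivative along the dilations.
\end{proof}

\subsection{Fixed curves and their index bundles}

The group $H$ acts on $\tilde\Ban$, $\Ban$ and $\Bun$ by composition, and $S$ is equivariant.

\begin{lem}
Every element of the fixed set $Z^H$ is a curve contained in $F$.
\end{lem}

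\begin{proof}
Let $u$ represent an element of $Z^H$ and let $h\in H$. Then either $h\circ u=u$, or $h(u(z))=u(-z)$ for all $z$. In the second case, an involutive lift of $h$ induces an involution of $u^*P$ covering the half turn. Since $F$ is connected, it acts by the same sign over $0$ and $\infty$, and we may assume this sign is $+1$. Then $u^*P$ descends to the quotient of the sphere by the half turn, so its Euler number is even. But this number is $\pm1$. Hence $u$ takes its values in $M^H$, and so in the component $F$ of $p$.
\end{proof}

For $u$ in $Z^H$, the linearization of $\bar\partial_J$ commutes with $H$. Its component of non-trivial weight $\chi$ is a real Cauchy-Riemann operator on the sections of $u^*\nu_\chi$ vanishing at $0$ and $\infty$. These operators form a family over $Z^H$. Let $I_\chi\in KO(Z^H)$ be its index.

\begin{prop} \label{prop:index}
Assume that $\nu_\chi$ has a Lagrangian subbundle $U$ which admits a complex structure. Then $I_\chi$ is the trivial virtual bundle of rank $-d$, where $d$ is the real rank of $\nu_\chi$.
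\end{prop}

\begin{proof}
As a complex bundle, $\nu_\chi=U\oplus JU$ is isomorphic to $U\otimes_\R\C$. The complex structure of $U$ splits it as $E\oplus\overline E$, so
$$\nu_\chi\simeq E\oplus E^* .$$

For a complex bundle $W$ over $F$, a connection defines Cauchy-Riemann operators on the bundles $u^*W$. Denote by $\ind(W)\in KO(Z^H)$ the index of this family, and by $\ind_0(W)$ the index of its restriction to the sections vanishing at $0$ and $\infty$. Two Cauchy-Riemann operators on the same bundle differ by a compact operator, so
$$I_\chi=\ind_0(E)+\ind_0(E^*).$$
Evaluation at the two marked points gives
\begin{gather} \label{eq:ev}
\ind(E)=\ind_0(E)+E_p+E_q ,
\end{gather}
where $E_p$ and $E_q$ are trivial bundles over $Z^H$.

Let $K$ be the canonical bundle of the sphere. The vector field $z\partial_z$ has simple zeros at $0$ and $\infty$. Contraction with it intertwines the operator of $u^*E^*\otimes K$ with the one defining $\ind_0(E^*)$, and induces isomorphisms on kernels and cokernels. So these two families have the same index. The operator of $u^*E^*\otimes K$ is, up to sign, the transpose of the operator of $u^*E$; this is Serre duality. A real vector bundle being isomorphic to its dual, we obtain
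\begin{gather} \label{eq:serre}
\ind_0(E^*)=-\ind(E).
\end{gather}
The evaluation maps, the field $z\partial_z$ and the duality pairing are invariant under $z\mapsto-z$. So (\ref{eq:ev}) and (\ref{eq:serre}) hold on $Z^H$ itself, and not only on its double cover. Together they give $I_\chi=-E_p-E_q$.
\end{proof}

\subsection{The fixed point formula}

We cannot expect to make $S$ transverse by an equivariant perturbation. We use instead a finite dimensional reduction, as in \cite{CMS}. Since $Z$ is compact, there are finitely many smooth sections of $\Bun$ which span the cokernel of the derivative of $S$ at each point of $Z$. Let $V$ be the finite dimensional space generated by their $H$-translates. Near $Z\times\{0\}$, the set
$$\{(u,v)\in\Ban\times V:\ S(u)+v(u)=0\}$$
is a smooth manifold of dimension $\dim V+1$. Let $Y$ be an invariant open neighborhood of $Z\times\{0\}$ in this manifold. The projection $s:Y\to V$ is equivariant and $s^{-1}(0)=Z$.

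The ring $R=H^*(BH)$ is the polynomial ring over $\F_2$ whose linear forms are the characters of $H$. Let $\theta\in H_H^{\dim V}(V,V\setminus0)$ be the equivariant Thom class. The double cover of $\Ban$ is equivariant, so $\tau$ defines a class in $H^1_H(Y)$. The class $\tau\cdot s^*\theta$ has compact support and degree $\dim Y$. Its integral lies in $R^0=\F_2$, and can be computed after forgetting the action. It is then the integral of $\tau$ over $s^{-1}(v)$ for a small regular value $v$. By lemma \ref{lem:count},
$$\int_Y\tau\cdot s^*\theta=1 .$$

We now use the localization formula in mod 2 equivariant cohomology \cite{AP}. It says that, after inverting the non-zero linear forms of $R$, any equivariant class $\alpha$ with compact support satisfies
$$\int_Y\alpha=\int_{Y^H}\frac{\alpha|_{Y^H}}{e},$$
where $e$ is the equivariant Euler class of the normal bundle of $Y^H$. (One reduces to a closed manifold by doubling a compact invariant neighborhood of the support.)

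Decompose this normal bundle into weight bundles $Y_\psi$, and write $V=V^H\oplus\bigoplus V_\psi$, where $\psi$ runs over the non-trivial characters. If $Y_\psi$ has rank $l$, its equivariant Euler class is
$$e(Y_\psi)=\psi^l+w_1(Y_\psi)\psi^{l-1}+\cdots+w_l(Y_\psi).$$
It becomes invertible as soon as $\psi$ is inverted, because $Y^H$ is finite dimensional. The map $s$ restricts to $s_0:Y^H\to V^H$. With $\theta_0$ the Thom class of $V^H$, the formula reads
\begin{gather} \label{eq:loc}
1=\int_{Y^H}\tau\cdot s_0^*\theta_0\cdot\prod_\psi\frac{\psi^{\dim V_\psi}}{e(Y_\psi)} .
\end{gather}
The integrand is supported on $Z^H$, so $Y^H$ may be replaced by any neighborhood of $Z^H$.

\begin{proof}[Proof of theorem \ref{main:weight}]
At a point of $Z$, the tangent space of $Y$ is the kernel of the surjective map $(\xi,v)\mapsto dS(\xi)+v(u)$. Take its component of weight $\chi$ along $Z^H$. The second component of $S$ is invariant and does not contribute. We get
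$$Y_\chi-V_\chi=I_\chi\quad\text{in }KO(Z^H).$$
By proposition \ref{prop:index}, $Y_\chi$ is stably trivial of rank $\dim V_\chi-d$ on $Z^H$, hence on a neighborhood of $Z^H$. So the factor $\psi=\chi$ in (\ref{eq:loc}) equals $\chi^d$. Therefore
$$1=\chi^d\,\frac{Q_1}{Q_2},$$
where $Q_1\in R$ and $Q_2$ is a product of non-zero linear forms different from $\chi$. Over $\F_2$, distinct non-zero linear forms are non-associate primes of $R$. So $\chi$ does not divide $Q_2$, and $d=0$.
\end{proof}

\section{Representations of small dimension} \label{sec:rep}

In this section $k\geqslant3$. We denote by $e_{ab}$, $a\neq b$, the elementary matrices of $\Sl(k,\Z)$. They are pairwise conjugate and generate the group. For distinct $a,b,l$ one has $e_{ab}=[e_{al},e_{lb}]$, so the group is perfect.

\subsection{Extension to the real group}

\begin{lem} \label{lem:finite}
A non-trivial real or complex representation of $\Sl(k,\Z)$ with finite image has dimension at least $2^{k-1}-1$.
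\end{lem}

\begin{proof}
We may assume the representation is complex. The subgroup $\Z^{k-1}$ generated by the $e_{ak}$ acts non-trivially. So it has a non-trivial weight of finite order, and all the translates of this weight by $\Sl(k-1,\Z)$ occur too. Some power of the weight has prime order $\ell$, and the orbit of that power has $\ell^{k-1}-1$ elements.
\end{proof}

We use the following theorem of Bass, Milnor and Serre \cite{BMS}, see also \cite{St}: a finite dimensional real representation of $\Sl(k,\Z)$ agrees, on a subgroup of finite index, with a rational representation of $\Sl(k,\R)$.

\begin{lem} \label{lem:rational}
A real representation $\rho$ of $\Sl(k,\Z)$ of dimension less than $2^{k-1}-1$ is the restriction of a rational representation of $\Sl(k,\R)$.
\end{lem}

\begin{proof}
Let $\pi$ be a rational representation equal to $\rho$ on a normal subgroup $\Ga'$ of finite index. For any $\gamma$, the map $\pi(\gamma)^{-1}\rho(\gamma)$ commutes with $\pi(\Ga')$. Since $\Ga'$ is Zariski dense, it commutes with the whole image of $\pi$. So $\gamma\mapsto\pi(\gamma)^{-1}\rho(\gamma)$ is a representation with finite image. It is trivial by lemma \ref{lem:finite}.
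\end{proof}

\subsection{A Lagrangian subbundle}

Let $s_{ab}$ be the diagonal matrix changing the signs of the coordinates $a$ and $b$.

\begin{prop} \label{prop:lag}
Let $W$ be a symplectic vector bundle of real rank less than $2^{k-1}-1$. Let $\Sl(k,\Z)$ act on $W$ by symplectic automorphisms covering the identity of the base. Then the eigenbundle $W^-=\ker(s_{12}+\id)$ has a Lagrangian subbundle which admits a complex structure.
\end{prop}

\begin{proof}
By lemma \ref{lem:rational}, the action on each fiber extends to a rational representation of $\Sl(k,\R)$. By Zariski density the extension is symplectic. It depends smoothly on the base point, because the associated representation of the Lie algebra is determined by the logarithms of the unipotent maps $e_{ab}$.

Consider the one-parameter group
$$a(t)=\diag(t,t,t^{-2},1,\ldots,1),\qquad t\in\R^* .$$
Then $W$ is the direct sum of the smooth subbundles $W_l$, $l\in\Z$, on which $a(t)$ acts by $t^l$. The symplectic form pairs $W_l$ with $W_{-l}$. Since $s_{12}=a(-1)$, the bundle $W^-$ is the sum of the $W_l$ with $l$ odd. So
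$$U=\bigoplus_{l>0,\ l\text{ odd}}W_l$$
is a Lagrangian subbundle of $W^-$. The quarter turn in the first two coordinates commutes with $a(t)$, and its square is $s_{12}$. It preserves $U$ and defines a complex structure on it.
\end{proof}

\section{Actions of the special linear group} \label{sec:actions}

Consider an action of $\Sl(n,\Z)$ by symplectomorphisms of $M=\CP^N$. The assumption of theorem \ref{main} is
\begin{gather} \label{eq:hyp}
2^n>16(N+1)^2 .
\end{gather}
In particular $n\geqslant7$. For $I\subset\{1,\ldots,n\}$, let $\Ga_I=\Sl(\Z^I)$ be the block acting on the coordinates in $I$, and let $D_I$ be its subgroup of diagonal matrices. The group $D_I$ is generated by the $s_{ab}$ with $a,b\in I$, and these are conjugate in $\Ga_I$. When $I$ is the full set of indices we write simply $D$.

\subsection{Lifts of the diagonal matrices}

\begin{lem} \label{lem:commute}
The lifts of the elements of $D$ commute.
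\end{lem}

\begin{proof}
If $\{a,b\}$ and $\{a',b'\}$ are disjoint, $s_{a'b'}$ belongs to a perfect group $\Sl(n-2,\Z)$ centralizing $s_{ab}$. So $c(s_{ab},s_{a'b'})=1$. By conjugation, $c(s_{ab},s_{ab'})$ has the same value for all distinct $a,b,b'$, and this value is $\pm1$.

Suppose it is $-1$. Let $r=\lfloor(n-1)/2\rfloor$ and apply proposition \ref{prop:smith} to $M$ and to involutive lifts of $s_{12},s_{34},\ldots,s_{2r-1,2r}$. A lift of $s_{2i,n}$ anticommutes with the $i$-th of these lifts and commutes with the others. So $s_{2i,n}$ sends $M^\ep$ onto $M^{\ep'}$, where $\ep'$ is obtained by changing the $i$-th sign. Hence none of the $2^r$ sets $M^\ep$ is empty, and $N+1\geqslant2^r\geqslant2^{n/2-1}$. This contradicts (\ref{eq:hyp}).
\end{proof}

\subsection{Reduction of the rank}

\begin{prop} \label{prop:descent}
There exist a set of indices $I$, a group $H_0\subset D$ involving only the coordinates outside $I$, and a component $F$ of $M^{H_0}$, such that
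\begin{itemize}
\item $2^{|I|}>4(N+1)$,
\item $F$ is spherical and is not a point,
\item $\Ga_I$ preserves $F$ and $D_I$ acts trivially on $F$.
\end{itemize}
\end{prop}

\begin{proof}
By lemma \ref{lem:commute} and proposition \ref{prop:smith}, the fixed components of any subgroup $H_0$ of $D$ are spherical and invariant under $D$. If $H_0$ involves only the coordinates outside $I$ and $|I|\geqslant3$, they are also invariant under $\Ga_I$. Indeed $\Ga_I$ is perfect and centralizes $H_0$, so its lifts commute with those of $H_0$.

We construct components $F_j$ of the fixed sets of $D_{\{1,\ldots,j\}}$ such that
$$2\leqslant\rk F_j\leqslant2^{1-j}(N+1),$$
starting with $F_1=M$. Whenever $F_j$ is defined, we have $2^j\leqslant N+1$, and (\ref{eq:hyp}) gives
\begin{gather} \label{eq:room}
2^{n-j-2}>4(N+1).
\end{gather}
Set $I_j=\{j+1,\ldots,n\}$ and $t_i=s_{1i}$ for $i\in I_j$. The $t_i$ are conjugate under $\Ga_{I_j}$, which preserves $F_j$, and $t_at_b=s_{ab}$. There are three cases.

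\emph{(a) $t_{j+1}$ is the identity on $F_j$.} Then so are all the $t_i$, hence $D_{I_j}$ acts trivially on $F_j$. We take $F=F_j$, $I=I_j$ and $H_0=D_{\{1,\ldots,j\}}$.

\emph{(b) $t_{j+1}$ has two fixed components in $F_j$, neither of which is a point.} We take for $F_{j+1}$ one whose rank is at most $\frac12\rk F_j$, and we continue. This can happen only finitely many times.

\emph{(c) $t_{j+1}$ has an isolated fixed point in $F_j$.} Then the same holds for each $t_i$. Choose involutive lifts $\tilde t_i$ such that the part of $F_j$ where $\tilde t_i$ acts by $-1$ is a single point $p_i$. The lifts commute, so each $p_i$ is fixed by all the $t_a$. For $a\neq b$ in $I_j$, let $F_{ab}$ be the part of $F_j$ where $\tilde t_a\tilde t_b$ acts by $-1$. By proposition \ref{prop:smith}, its rank is the sum of the ranks of the two parts where $(\tilde t_a,\tilde t_b)$ acts by $(-1,1)$ and by $(1,-1)$. So $\rk F_{ab}=0$ if $p_a=p_b$, and $\rk F_{ab}=2$ otherwise.

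If $p_a=p_b$ for some $a\neq b$, then $s_{ab}$ is the identity on $F_j$. By conjugation $D_{I_j}$ acts trivially on $F_j$, and we conclude as in (a).

If the $p_i$ are pairwise distinct, we take
$$F=F_{j+1,j+2},\qquad I=I_{j+2},\qquad H_0=\langle D_{\{1,\ldots,j\}},\,s_{j+1,j+2}\rangle .$$
For $i\in I$, both $\tilde t_{j+1}$ and $\tilde t_{j+2}$ act by $+1$ over $p_i$, so $p_i\notin F$. Thus $\tilde t_i$ acts nowhere by $-1$ over $F$, and $t_i$ is the identity on $F$. Hence $D_I$ acts trivially on $F$.

In every case the lower bound for $|I|$ follows from (\ref{eq:room}).
\end{proof}

\subsection{A submanifold fixed by a block}

Let $I$, $H_0$ and $F$ be given by proposition \ref{prop:descent}. Renumber the coordinates so that $I=\{1,\ldots,k\}$. Since $2^k>4(N+1)$, we have $k\geqslant4$ and
\begin{gather} \label{eq:small}
N<2^{k-2}-1,\qquad 2N<2^{k-1}-1 .
\end{gather}

\begin{prop} \label{prop:block}
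The group $\Ga_I=\Sl(k,\Z)$ acts trivially on $F$.
\end{prop}

\begin{proof}
One has $s_{12}e_{13}s_{12}^{-1}=e_{13}^{-1}$, and $s_{12}$ is the identity on $F$. So the square of any elementary matrix is the identity on $F$.

Let $A\simeq\Z^{k-1}$ be the group generated by the $e_{ak}$. For distinct $a,b<k$, choose $l\notin\{a,b,k\}$ in $I$. Then $e_{ak}$ is the commutator of $e_{al}$ and $e_{lk}$, which both commute with $e_{bk}$. So the lifts of the $e_{ak}$ commute. We normalize them as in section \ref{sec:lifts}, so that their squares are the identity on $P_F$. By proposition \ref{prop:smith}, the fixed set $F^A$ is not empty and has at most $N+1$ components.

The group $\Sl(k-1,\Z)$ normalizes $A$, so it permutes these components. The associated representation on the functions with zero sum has dimension at most $N$. By (\ref{eq:small}) and lemma \ref{lem:finite}, it is trivial. So $\Sl(k-1,\Z)$ preserves each component $F'$ of $F^A$.

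The weights of $A/2A$ in the normal bundle of $F'$ in $F$ are non-trivial, and they form a set invariant under $\Sl(k-1,\Z)$. This set is therefore empty or has $2^{k-1}-1$ elements. The second possibility is excluded by (\ref{eq:small}). So $F'=F$. Thus $e_{1k}$ acts trivially on $F$, and so does the group $\Ga_I$ generated by its conjugates.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $H=\langle H_0,s_{12}\rangle$. Then $F$ is a component of $M^H$, and it is not a point. Let $\chi$ be a character of $H$ with $\chi(s_{12})=-1$, and let $W\subset TM|_F$ be the weight bundle of $H_0$ for the restriction of $\chi$.

By proposition \ref{prop:block}, $\Ga_I$ fixes $F$ pointwise. It commutes with $H_0$, so its tangent action preserves the symplectic bundle $W$. We have $\nu_\chi=W^-$. By (\ref{eq:small}) and proposition \ref{prop:lag}, $\nu_\chi$ has a Lagrangian subbundle which admits a complex structure. By theorem \ref{main:weight}, $\nu_\chi=0$.

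This holds for every such $\chi$, so the tangent map of $s_{12}$ is the identity along $F$. Since $s_{12}$ has finite order and $M$ is connected, $s_{12}$ acts trivially on $M$. By conjugation, so does $D$.

It follows that the data $I=\{1,\ldots,n\}$, $H_0=\{1\}$ and $F=M$ satisfy the conclusions of proposition \ref{prop:descent}. The proof of proposition \ref{prop:block} used only these conclusions. Applying it to these data, we obtain that $\Sl(n,\Z)$ acts trivially on $M$.
\end{proof}

\begin{cor} \label{cor:other}
Assume that $N+1<2^{n/2-2}$. Let $G$ be $\Sp(2n,\Z)$, or the group $E_n(R)$ generated by the elementary matrices over a unital ring $R$. Then every group morphism from $G$ to $\Symp(\CP^N)$ is trivial.
\end{cor}

\begin{proof}
In both cases there is a natural morphism from $\Sl(n,\Z)$ to $G$, and it suffices to check that the normal closure of its image is $G$. For $E_n(R)$ this follows from the relation $e_{ab}(x)=[e_{al}(x),e_{lb}(1)]$. For $\Sp(2n,\Z)$ we use the embedding $g\mapsto\diag(g,{}^tg^{-1})$. The normal closure contains all the short root elements, since they are conjugate up to inversion. The commutator of a suitable short root element with a long one is the product of a short and a long root element, each with parameter $\pm1$. So the normal closure contains the long root elements too, and the root elements generate $G$.
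\end{proof}

\end{document}
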